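\documentclass[12pt,aps,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Lepton-universal $C_9$ from radiative kinetic mixing\\
in a hidden gauged $U(1)$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hidden $U(1)_H$ model of Fuyuto, Li and Yu was designed to give $R_K<1$,
whereas the data now prefer a lepton-universal shift $C_9\simeq-0.9$. We show
that gauge invariance of the couplings used in that model for $R_D$ requires
opposite charges for the quark and lepton mediators. Their contributions to the
kinetic mixing then add up instead of cancelling. If this mixing vanishes at a
high scale and the quark mediator is aligned with the top quark, a $Z'$ well
below the $Z$ mass gives $C_9=-\frac23K(Yv/M_Q)^2$, where $K>0$ is a sum of
logarithms. The shift is negative and universal, and it leaves $B_s\to\mu\mu$
essentially unchanged. We give two benchmarks with $C_9=-0.93$ at
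$q^2=4~{\rm GeV}^2$ and a change of $\Delta M_s$ below $4\%$, without
cancellations. With the same limit on $\Delta M_s$, a heavy $Z'$ of the same
chiral structure is restricted by LEP to $|C_9|\le0.61$. We also obtain an upper
bound of 22 GeV on the $Z'$ mass and a relation between $C_9$ and
$B\to K^{(*)}+{\rm invisible}$ that is free of form factors.
\end{abstract}

\maketitle

\section{Introduction}

The pattern of the $B$ anomalies has changed since 2017. The ratios
$R_{K^{(*)}}$ now agree with the Standard Model (SM)~\cite{RK}, but the rates and
angular distributions of $b\to s\mu\mu$ decays do not. From
$B^0\to K^{*0}\mu\mu$, LHCb finds the new-physics
contribution~\cite{Langenbruch}
\begin{equation}
C_9=-0.93^{+0.18}_{-0.16},
\label{C9exp}
\end{equation}
and a lepton-universal global fit gives
$(C_9,C_{10})=(-0.87,0.24)$~\cite{CK}. A hadronic origin of this shift remains
possible~\cite{AGH}. In the charged current, the averages quoted in
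Ref.~\cite{Balta} are
\begin{equation}
R_D=0.358\pm0.024,\qquad R_{D^*}=0.281\pm0.011,
\label{RDexp}
\end{equation}
against the SM values $0.296\pm0.004$ and $0.254\pm0.005$. In addition, Belle II
reports ${\cal B}(B^+\to K^+\nu\bar\nu)=(2.3\pm0.7)\times10^{-5}$, or
$(1.3\pm0.4)\times10^{-5}$ when averaged with earlier searches~\cite{BelleII}.

Lepton universality is an obstacle for $Z'$ models. The $\bar sbZ'$ coupling is
limited by $B_s$ mixing, the electron coupling is limited by LEP, and $C_9$ is
their product~\cite{AS,GSSS}. The recent fit of the Plan B model, which gives up
exact universality, has its best point at $C_9^\mu=-0.61$ and
$C_9^e=-0.30$~\cite{AGH}. Known ways around the obstacle include a cancellation
in $B_s$ mixing~\cite{Crivellin15}, and $\tau$ or charm loops in place of a
$Z'$~\cite{CGMS,Iguro23}. Vector bosons below the $B$ mass were studied in
Refs.~\cite{SS,Darme,Datta}.

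We start from the model of Fuyuto, Li and Yu~\cite{FLY}. As in
Refs.~\cite{ASV,BDW}, its $Z'$ reaches the SM through vector-like fermions, and
it has an inert doublet $H'$ for $R_D$. The charm coupling of $H'$ used in
Ref.~\cite{FLY} is not invariant under $U(1)_H$. Correcting the charges makes the
kinetic mixing grow logarithmically, and we show that this effect alone provides
the lepton coupling required by Eq.~(\ref{C9exp}). It has the right sign and
Lorentz structure, and the right size for a Yukawa coupling of order one.

Two earlier works are closest to this mechanism. Allanach and
Gubernari~\cite{AG} used kinetic mixing, as a free parameter, to add a universal
part to the couplings of a heavy $B_3-L_2$ boson. Bolton, Kamenik and
Novoa-Brunet~\cite{BKN} generated the mixing by the running of a top partner from
a high scale, and added a light hidden fermion, to explain the Belle II excess
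with a 2.1 GeV vector. We adopt their boundary condition. To our knowledge, the
prediction (\ref{main}) for $C_9$, the resulting solution of the
$b\to s\ell\ell$ anomaly, and the relations (\ref{inv}) and (\ref{mbound}) are
new.

All results are analytic, and the numbers follow from the displayed formulas. We
compare with published fits and limits. We perform no global fit or detector
simulation, so the collider checks are estimates.

Section II defines the model and Sec.~III derives its couplings. The $B$ decays
are treated in Sec.~IV and the constraints in Sec.~V. Section VI contains the
results, and Sec.~VII concludes.

\section{The Model}

The SM fields are neutral under $U(1)_H$. The new multiplets are those of
Ref.~\cite{FLY} and are listed in Table~\ref{fields}. We allow $n$ generations of
the vector-like doublets $Q$ and $L$, and any number of hidden Dirac fermions
$\chi_i$. All new fermions are vector-like, so there is no gauge anomaly. The
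symmetry is broken by $\langle\Phi\rangle=v_\Phi/\sqrt2$, which gives
$m_{Z'}=g'v_\Phi$.

\begin{table}[h]
\begin{tabular}{c|ccc|c|c}
\hline\hline
 & $SU(3)_C$ & $SU(2)_L$ & $U(1)_Y$ & $U(1)_H$ charge $X$ & $X$ in Ref.~\cite{FLY}\\
\hline
$Q_{L,R}$ & $\bf3$ & $\bf2$ & $+1/6$ & $+1$ & $+1$\\
$L_{L,R}$ & $\bf1$ & $\bf2$ & $-1/2$ & $-1$ & $+1$\\
$H'$      & $\bf1$ & $\bf2$ & $+1/2$ & $-1$ & $+1$\\
$\Phi$    & $\bf1$ & $\bf1$ & $0$    & $+1$ & $+1$\\
$\chi_i$  & $\bf1$ & $\bf1$ & $0$    & $X_i$ & $-1$\\
\hline\hline
\end{tabular}
\caption{New fields and their charges.}
\label{fields}
\end{table}

The explanation of $R_D$ in Ref.~\cite{FLY} uses the two couplings
\begin{equation}
-{\cal L}\supset y_c'\,\bar Q_L\tilde H'c_R+y'_\tau\,\bar L_LH'\tau_R+{\rm h.c.},
\qquad \tilde H'=i\sigma_2H'^*.
\label{yukH}
\end{equation}
They carry the charges $-X_Q-X_{H'}$ and $-X_L+X_{H'}$. With the original
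assignment, the first one has charge $-2$ and is forbidden. Both are allowed if
and only if
\begin{equation}
X_L=X_{H'}=-X_Q,
\label{charges}
\end{equation}
which is the assignment in Table~\ref{fields}.

The mediators mix with the SM doublets through
\begin{equation}
-{\cal L}\supset m_Q\bar Q_LQ_R+m_L\bar L_LL_R
+Y\,\Phi^\dagger\bar q_3Q_R+Y_L\,\Phi\,\bar\ell_\tau L_R+{\rm h.c.}
\label{yukPhi}
\end{equation}
The electron and the muon do not mix. For $n>1$, the other generations have the
same physical masses and only small Yukawa couplings, through which they decay.
We take the mixing of the SM Higgs with $\Phi$ and $H'$ to be small.

Our prediction rests on two assumptions.
\begin{itemize}
\item[(i)] The doublet that mixes with $Q$ is the top doublet,
$q_3=(t_L,\sum_iV_{ti}d_{Li})^T$. This is a standard form of third-generation
alignment~\cite{U2}, and it introduces no new phase or flavor parameter.
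\item[(ii)] The kinetic mixing vanishes at a scale $\Lambda$ far above the
mediator masses. This holds up to threshold corrections if one of the two abelian
factors is embedded in a non-abelian group at $\Lambda$.
\end{itemize}

\section{Mass Matrices and Couplings}

Equation (\ref{yukPhi}) pairs $Q_R$ with $c_QQ_L+s_Qq_3$, where
$c_Q^2=1-s_Q^2$ and
\begin{equation}
s_Q=\frac{Yv_\Phi}{\sqrt2M_Q},\qquad M_Q^2=m_Q^2+\frac12Y^2v_\Phi^2 .
\end{equation}
The orthogonal combination is the light doublet, which we again call $q_3$, so
that $Q_L\supset-s_Qq_3$. The same holds for the leptons, with $s_L$ and $M_L$.
These rotations act on complete doublets and preserve the $W$ and $Z$ couplings.
Electroweak breaking corrects them only at order $m_t^2/M_Q^2$. The $U(1)_H$
current of the light fields is
\begin{equation}
J_H^\mu=s_Q^2\,\bar q_3\gamma^\mu q_3-s_L^2\,\bar\ell_\tau\gamma^\mu\ell_\tau
+\sum_iX_i\bar\chi_i\gamma^\mu\chi_i .
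\label{JH}
\end{equation}
It contains $s_Q^2\lambda_t\,\bar s\gamma^\mu P_Lb$, with
$\lambda_t=V_{tb}V_{ts}^*$. We define
\begin{equation}
G_Q\equiv\frac{s_Q^2}{v_\Phi^2}=\frac{Y^2}{2M_Q^2},
\end{equation}
where the second equality holds to all orders in the mixing angle.

Next we compute the kinetic mixing~\cite{Holdom}. With the gauge couplings
absorbed into the fields, the kinetic terms are
\begin{equation}
{\cal L}_{\rm kin}=-\frac{B_{\mu\nu}B^{\mu\nu}}{4g_Y^2}
-\frac{Z'_{\mu\nu}Z'^{\mu\nu}}{4g'^2}-\frac\kappa2B_{\mu\nu}Z'^{\mu\nu}.
\end{equation}
In QED, a Dirac fermion of unit charge and mass $M$ adds
$\ln(\Lambda/M)/6\pi^2$ to $1/e^2$ at low energy. By the same diagram, a Dirac
fermion of hypercharge $y$ and hidden charge $X$ adds $yX\ln(\Lambda/M)/6\pi^2$
to $\kappa$. A complex scalar adds a quarter of this. The sum of $yX$ over the
components is $+1$ for $Q$, $+1$ for $L$ and $-1$ for $H'$. Therefore
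\begin{equation}
K\equiv6\pi^2\kappa=n\ln\frac{\Lambda}{M_Q}+n\ln\frac{\Lambda}{M_L}
-\frac14\ln\frac{\Lambda}{m_{H'}}>0 .
\label{K}
\end{equation}
With the charges of Refs.~\cite{FLY,ASV}, the second term has the opposite sign
and $\Lambda$ drops out of the fermionic part. Equation (\ref{charges}) removes
this cancellation. The usual photon--$Z'$ mixing parameter is
$\epsilon=eg'\kappa$.

For canonically normalized fields $(A,Z,Z')$, the transverse inverse propagator
at momentum $q$ is
\begin{equation}
\Pi=\begin{pmatrix}
q^2&0&\epsilon q^2\\
0&q^2-m_Z^2&-\epsilon t_Wq^2\\
\epsilon q^2&-\epsilon t_Wq^2&q^2-m_{Z'}^2
\end{pmatrix},
\end{equation}
with $t_W=s_W/c_W$. The sources are $j=(eJ_{\rm em},\,eJ_Z/s_Wc_W,\,g'J_H)$, where
$J_Z=J_3-s_W^2J_{\rm em}$. Vector exchange gives $\frac12j^T\Pi^{-1}j$. Inverting
$\Pi$ in blocks yields the SM photon and $Z$ terms, plus
\begin{equation}
\Delta{\cal L}=-\frac{{\cal J}_\mu{\cal J}^\mu}{2v_\Phi^2(1-q^2/m_{Z'}^2)},
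\qquad
{\cal J}=J_H-e^2\kappa\left[J_{\rm em}+\frac{q^2}{c_W^2(m_Z^2-q^2)}J_Z\right].
\label{master}
\end{equation}
We have dropped only terms of relative order $\epsilon^2$ in the denominator.
Equation (\ref{master}) includes the flavor-changing $Z$ exchange induced by the
mixing. Since kinetic mixing is transverse, the longitudinal part of the $Z'$
couples to $J_H$ alone.

\section{Rare $B$ Decay Anomalies}

\begin{itemize}

\item $C_9$ and $C_{10}$

We normalize the new contributions as
\begin{equation}
{\cal L}_{\rm eff}=\frac{2\lambda_t}{v^2}\frac{e^2}{16\pi^2}
(\bar s\gamma^\mu P_Lb)\,\bar\ell\gamma_\mu(C_9+C_{10}\gamma_5)\ell ,
\qquad v=246.2~{\rm GeV}.
\end{equation}
For $\ell=e,\mu$, the current ${\cal J}$ contains
$+e^2\kappa\,\bar\ell\gamma^\mu\ell$. The cross term with Eq.~(\ref{JH}) is
\begin{equation}
\Delta{\cal L}\supset-\frac{\lambda_tG_Q\,e^2\kappa}{1-q^2/m_{Z'}^2}
(\bar s\gamma^\mu P_Lb)(\bar\ell\gamma_\mu\ell).
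\end{equation}
Thus $C_9(0)=-8\pi^2\kappa v^2G_Q$, and we obtain our main formula,
\begin{equation}
\boxed{\;C_9^e=C_9^\mu=-\frac23\,K\left(\frac{Yv}{M_Q}\right)^2
\frac{1}{1-q^2/m_{Z'}^2}\;}
\label{main}
\end{equation}
The value at $q^2=0$ is independent of $g'$ and $m_{Z'}$. It is negative because
$K>0$, and it does not depend on the overall sign of the hidden charges. Without
assumption (i), $Y^2$ would be replaced by $Y_sY_b^*/\lambda_t$, where $Y_{s,b}$
are the couplings to the down-type mass eigenstates.

The axial coupling comes only from $J_Z$, so that
\begin{equation}
\left|\frac{C_{10}}{C_9}\right|\simeq\frac{q^2}{4m_W^2}<10^{-3}.
\end{equation}
Hence $R_{K^{(*)}}=1$ up to lepton-mass effects. The decay $B_s\to\mu\mu$
involves only the longitudinal current and receives no contribution at tree level.

The corrections to Eq.~(\ref{main}) are small. Two-loop running changes $K$ by a
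relative amount of order $\alpha_s/\pi$. Ordinary penguin diagrams with the new
fields lack the factor $K\sim100$. The top loop gives the Higgs doublet an
effective hidden charge of size
$(3y_t^2/8\pi^2)s_Q^2\ln(M_Q/m_t)\simeq0.07s_Q^2$. This generates
$|C_{10}/C_9|\simeq0.035s_Q^2/e^2\kappa$, which is below $1\%$ in our benchmarks.

\item $B\to K^{(*)}+{\rm invisible}$

If one hidden fermion $\chi$ is light, Eq.~(\ref{master}) also gives
$b\to s\chi\bar\chi$. Together with the SM term,
\begin{equation}
{\cal L}_{\rm eff}=-\lambda_t(\bar s\gamma^\mu P_Lb)
\left[\frac{X_\chi G_Q}{1-q^2/m_{Z'}^2}\,\bar\chi\gamma_\mu\chi
+G_\nu\sum_\nu\bar\nu\gamma_\mu P_L\nu\right].
\end{equation}
Here $G_\nu=1.469\,\alpha/(\pi s_W^2v^2)=0.261~{\rm TeV}^{-2}$~\cite{BFKN}. We
neglect the change of the $\nu_\tau$ amplitude, $s_L^2G_Q/G_\nu<1\%$.

Both invisible currents are conserved. After integration over the pair phase
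space, each gives the tensor $q_\mu q_\nu-q^2g_{\mu\nu}$. The weight is $1/2$ for
each neutrino, and for $\chi$ it is
\begin{equation}
f_\chi(q^2)=\left(1+\frac{2m_\chi^2}{q^2}\right)
\sqrt{1-\frac{4m_\chi^2}{q^2}}\;\theta(q^2-4m_\chi^2)\le1 .
\end{equation}
The hadronic tensor cancels in the ratio of the rates. Eliminating $G_Q$ with
Eq.~(\ref{main}), we find for any hadronic final state $h$
\begin{equation}
\frac{d\Gamma(B\to h\chi\bar\chi)/dq^2}{d\Gamma(B\to h\nu\bar\nu)_{\rm SM}/dq^2}
=\frac{r\,f_\chi(q^2)}{(1-q^2/m_{Z'}^2)^2},
\qquad
r=\frac23\left(\frac{X_\chi G_Q}{G_\nu}\right)^2
=\left(\frac{38.7\,X_\chi C_9(0)}{K}\right)^2 .
\label{inv}
\end{equation}
The observed $C_9$ thus implies an invisible rate comparable to the SM one for
$X_\chi\sim2$.

\item $R_D$ and $R_{D^*}$

Substituting $Q_L\to-s_Qq_3$ and $L_L\to-s_L\ell_\tau$ in Eq.~(\ref{yukH}), with
real couplings and $V_{tb}\simeq1$, gives
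$-{\cal L}\supset H'^+(s_Qy_c'\,\bar c_Rb_L-s_Ly'_\tau\,\bar\nu_\tau\tau_R)+{\rm h.c.}$
Integrating out $H'^+$, we obtain
\begin{equation}
{\cal H}_{\rm eff}=\frac{2V_{cb}}{v^2}C_{S_L}(\bar cP_Lb)(\bar\tau P_L\nu_\tau),
\qquad
C_{S_L}(m_b)=1.6\,\frac{s_Qs_Ly_c'y_\tau'v^2}{2V_{cb}m_{H'}^2}.
\end{equation}
The factor 1.6 is the QCD running from $m_{H'}=300$ GeV. The ratios
are~\cite{IKW}
\begin{equation}
\frac{R_D}{R_D^{\rm SM}}=1+1.49C_{S_L}+1.01C_{S_L}^2,\qquad
\frac{R_{D^*}}{R_{D^*}^{\rm SM}}=1-0.11C_{S_L}+0.04C_{S_L}^2 .
\end{equation}
For $C_{S_L}=0.13$, they give $R_D=0.358$ and $R_{D^*}=0.251$. This is the known
charged-scalar solution for $R_D$. It leaves $R_{D^*}$ low by $2.5\sigma$.

\end{itemize}

\section{Experimental Searches and Constraints}

The numbers in this section refer to the benchmarks A and B of
Table~\ref{bench}.

\begin{itemize}

\item $B_s-\bar B_s$ mixing

The SM Hamiltonian at the scale $m_t$ is
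$c\,\lambda_t^2(\bar s\gamma^\mu P_Lb)^2$, with
$c=G_F^2m_W^2S_0/4\pi^2=0.0514~{\rm TeV}^{-2}$ for $S_0=2.31$. The $Z'$ adds
$G_Q^2v_\Phi^2/2$ to $c$ at the scale $m_{Z'}$. The $Q$--$\Phi$ box adds
$Y^4/(128\pi^2M_Q^2)$~\cite{AGPY}. Thus
\begin{equation}
\delta_s\equiv\frac{\Delta M_s}{\Delta M_s^{\rm SM}}-1
=\delta_{\rm tree}+\frac{Y^4}{128\pi^2cM_Q^2},\qquad
\delta_{\rm tree}=\frac{G_Q^2v_\Phi^2}{2c}\frac F\eta .
\label{deltas}
\end{equation}
Here $\eta=[\alpha_s(m_t)/\alpha_s(m_{Z'})]^{6/23}$ is 0.88 for A and 0.90 for B.
We omit the running of the box, which would reduce it.

The factor $F$ accounts for the finite $Z'$ mass (see also Ref.~\cite{Datta}). The
momentum transfer is about $m_{B_s}$, and the longitudinal part of the propagator
adds $(m_b^2/m_{Z'}^2)(\bar sP_Rb)^2$. In vacuum insertion, the matrix element of
$(\bar sP_Rb)^2$ is $-\frac58m_{B_s}^2/m_b^2$ times that of the SM operator.
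Hence
\begin{equation}
F=\frac{1-\frac58m_{B_s}^2/m_{Z'}^2}{1-m_{B_s}^2/m_{Z'}^2},
\end{equation}
which is 1.13 for A and 1.06 for B. Exchange of the radial mode of $\Phi$, with
mass of order $v_\Phi$, is suppressed by $m_b^2/v_\Phi^2$.

The measured value is $\Delta M_s=17.765~{\rm ps}^{-1}$. The prediction
$18.23\pm0.63~{\rm ps}^{-1}$~\cite{ABLR} allows $\delta_s<0.047$ at $2\sigma$,
and the older average of Ref.~\cite{DKLR} allows 0.11. We impose
$\delta_s\le0.04$. The mixing phase is unchanged.

Under assumption (i), $\Delta M_d$ and the top contribution to $\epsilon_K$ shift
by a similar fraction. We have not studied $\epsilon'/\epsilon$. These effects can
be removed by dropping the $d$ component of $q_3$. That changes none of the
$b\to s$ results, and it leaves a $\bar ucZ'$ coupling suppressed by
$|V_{td}^2V_{cd}|\simeq2\times10^{-5}$.

\item Precision tests

Electroweak data~\cite{HIW,Curtin} and deep inelastic scattering~\cite{KMR} give
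$\epsilon\lesssim0.02$--$0.03$ in our mass range, for any $Z'$ branching ratios.
We impose $\epsilon\le0.02$, which also satisfies the LEP monophoton
limit~\cite{FHKT}.

At LEP-II energies, $q^2\gg m_{Z'}^2$ and Eq.~(\ref{master}) is not a contact
interaction. It changes the amplitudes only by a relative amount of order
$\epsilon^2$, that is, a few times $10^{-4}$.

The shift of the muon magnetic moment is
$\alpha\epsilon^2m_\mu^2/(3\pi m_{Z'}^2)\simeq10^{-11}$. The invisible $Z$ width
increases by $m_Z\epsilon^2t_W^2g'^2\sum_iX_i^2/12\pi$. This is at most 0.7 MeV
in our benchmarks, below the limit of 2.0 MeV~\cite{Zpole}.

\item $B$ factories

The BaBar dark photon searches reach 8 GeV for invisible decays~\cite{BaBarinv}
and 10.2 GeV for visible ones~\cite{BaBarvis}. Both benchmarks lie above these
ranges. The vector charge of the $b$ quark in ${\cal J}$ is
$x_b=e^2\kappa/3+s_Q^2/2$, so that
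\begin{equation}
\frac{{\cal B}(\Upsilon\to\chi\bar\chi)}{{\cal B}(\Upsilon\to ee)}\le
\left(\frac{3g'^2X_\chi x_b}{e^2}\,
\frac{m_\Upsilon^2}{m_{Z'}^2-m_\Upsilon^2}\right)^2 .
\end{equation}
This gives ${\cal B}(\Upsilon(1S)\to\chi\bar\chi)<10^{-5}$, against the limit
$3\times10^{-4}$~\cite{Ups}.

\item Dimuon searches at the LHC

LHCb~\cite{LHCbA} and CMS~\cite{CMSA} exclude visible dark photons with
$\epsilon^2$ above one to a few times $10^{-6}$. Above the $\Upsilon$ resonances,
these searches start at 10.6 and 11.5 GeV, respectively. They are the most
important constraint on the model.

Equation (\ref{master}) multiplies the photon-mediated Drell--Yan spectrum by
\begin{equation}
\left|1+\frac{\epsilon^2q^2}{q^2-m_{Z'}^2+im_{Z'}\Gamma}\right|^2,\qquad
\frac{\Gamma}{m_{Z'}}=\frac{e^2\epsilon^2R+g'^2\sum_iX_i^2f_i(m_{Z'}^2)}{12\pi},
\label{shape}
\end{equation}
with $R\simeq20/3$. For a visible dark photon, the peak has the area
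$3\pi\epsilon^2m_{Z'}/(2\alpha R)$ in $\sqrt{q^2}$. With a Gaussian resolution
$\sigma$, its height is $37\epsilon^2m_{Z'}/\sigma$. We take
$\sigma/m_{Z'}\simeq0.5\%$ for LHCb and $1\%$ for the CMS barrel. The reference
value $\epsilon^2=10^{-6}$ then corresponds to the heights
\begin{equation}
7.4\times10^{-3}\ \ ({\rm LHCb}),\qquad 3.7\times10^{-3}\ \ ({\rm CMS}).
\label{heights}
\end{equation}

Invisible decays suppress the peak but not the interference term. For a narrow
state, that term has a height of order $\epsilon^2m_{Z'}/\sigma$, which exceeds
Eq.~(\ref{heights}) for $\epsilon^2\sim10^{-4}$. We therefore consider two cases.
In case A, the $Z'$ is narrow and lies between 10.2 and 10.6 GeV, outside the
ranges of these searches. In case B, it is much broader than the resolution.

In case B, let $x=\sqrt{q^2}/m_{Z'}-1$ and $\gamma=\Gamma/2m_{Z'}$. Near the pole,
Eq.~(\ref{shape}) differs from one by $\epsilon^2\,{\rm Re}(x+i\gamma)^{-1}$,
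which is at most $\epsilon^2/2\gamma=0.44\%$. Most of this is absorbed by the
background fits. CMS fits a quartic polynomial within $\pm5\sigma$, and LHCb uses
polynomials of up to tenth order within $\pm12.5\sigma$.

To bound the remainder, write $x=x_0+Wu$ with $|u|\le1$, and set
$z=-(x_0+i\gamma)/W$ and $a=\gamma/W$. Then $(x+i\gamma)^{-1}=-1/[W(z-u)]$, and the
Chebyshev expansion is
\begin{equation}
\frac1{z-u}=\frac1{\sqrt{z^2-1}}\Big[1+2\sum_{k\ge1}\zeta^{-k}T_k(u)\Big],
\qquad z=\frac{\zeta+\zeta^{-1}}2,\quad|\zeta|>1 .
\end{equation}
We have $|z^2-1|^2=(|z|^2-1)^2+4a^2\ge4a^2$. Also $|\zeta|-|\zeta|^{-1}\ge2a$,
which means $|\zeta|\ge\zeta_0\equiv a+\sqrt{1+a^2}$. For any position of the
window, the terms with $k\ge5$ therefore contribute at most
\begin{equation}
\frac{\epsilon^2}{W}\sqrt{\frac2a}\;\frac{1}{\zeta_0^4(\zeta_0-1)} .
\end{equation}
For benchmark B, this is $1.6\times10^{-3}$ at LHCb ($W=0.0625$) and
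$0.9\times10^{-3}$ at CMS ($W=0.05$). Both are less than a quarter of the heights
in Eq.~(\ref{heights}). We conclude that B is below the sensitivity of the bump
searches, although this comparison is not a recast of their likelihoods.

\item Mediators and Higgs decays

The heavy quarks decay to $t$ or $b$ plus missing energy, or to $cH'$. Squark
searches in the first two channels reach about 1.25 TeV~\cite{stop,sbottom}, or
cross sections near 1 fb. Rescaling the cross section~\cite{KLPP} gives
$M_Q\gtrsim1.7$ TeV for one generation. At $M_Q=2$ TeV, the cross section is about
$0.14\,n$ fb per channel, which is allowed for $n\le3$.

We keep $M_L=1.4$ TeV and $m_{H'}=300$ GeV from Ref.~\cite{FLY}. The effective
couplings of $H'$ are about 0.1, and its mass is in the range below 400 GeV that
$\tau\nu$ resonance searches were found to leave open~\cite{Iguro22,BIZ}. We have
not repeated that analysis. The $b\to s$ results do not depend on $y'_{c,\tau}$.

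A mixing angle $\theta$ between the Higgs boson and $\Phi$ gives
$\Gamma(h\to Z'Z')\simeq\theta^2m_h^3/(32\pi v_\Phi^2)$. The limit on invisible
Higgs decays~\cite{hinv} is met for $|\theta|\le0.04$.

\item Perturbativity

Equation (\ref{K}) requires the model to be valid up to $\Lambda$. With
$t=\ln(\mu/M_Q)$, and neglecting the abelian gauge couplings,
\begin{equation}
16\pi^2\frac{dY}{dt}=Y\left(7Y^2+\Delta-8g_3^2-\frac92g_2^2\right),
\qquad \Delta=\frac12y_t^2+2Y_L^2 .
\end{equation}
This equation is linear in $1/Y^2$. For $\Delta=0$, there is no Landau pole below
$\Lambda$ if and only if
\begin{equation}
Y^2<Y_{\max}^2=\frac{8\pi^2}{7I},\qquad
I=\int_0^{\ln(\Lambda/M_Q)}\!dt
\left[\frac{\alpha_3(t)}{\alpha_3(0)}\right]^{-8/b_3}
\left[\frac{\alpha_2(t)}{\alpha_2(0)}\right]^{-9/(2b_2)}.
\end{equation}
Here $\alpha_i^{-1}(t)=\alpha_i^{-1}(0)-b_it/2\pi$, with $b_3=-7+4n/3$,
$b_2=-3+8n/3$, $\alpha_3^{-1}(0)=12.0$ and $\alpha_2^{-1}(0)=31.1$.

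Simpson's rule gives $I\simeq9.2$ for A and $6.1$ for B, so $Y_{\max}=1.11$ and
$1.36$. A representative constant $\Delta=1.5$ lowers these values to 1.02 and
1.31, which are still above the benchmark couplings. The Landau pole of $g'$ is
near $2\times10^9$ GeV for B and far above the Planck scale for A.

\end{itemize}

We do not treat the cosmology of the hidden fermions. If they were stable, they
would be overproduced or in conflict with direct detection. They therefore need a
further decay or annihilation channel, such as a small neutrino portal. The SM
singlets that provide it do not enter Eq.~(\ref{K}).

\section{Results}

We first compare the model with a heavy $Z'$. Consider any $Z'$ with a
left-handed $\bar sb$ coupling that has the SM phase, and with a universal vector
coupling $g_\ell$ to the charged leptons. Eliminating the $\bar sb$ coupling
between $C_9$ and Eq.~(\ref{deltas}) gives
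\begin{equation}
|C_9(0)|=\frac{8\pi^2v^2}{e^2}\sqrt{\frac{2c\,\eta\,\delta_{\rm tree}}{F}}\;
\frac{|g_\ell|}{m_{Z'}} .
\label{sumrule}
\end{equation}
For a heavy $Z'$, the LEP-II limit of 20.0 TeV on the vector contact
interaction~\cite{LEP2} requires
$|g_\ell|/m_{Z'}\le\sqrt{4\pi}/(20.0~{\rm TeV})=0.177~{\rm TeV}^{-1}$. In the TeV
range, $F=1$ and $\eta\le1.15$. Following the argument of Ref.~\cite{AS}, we find
\begin{equation}
|C_9|\le3.07\sqrt{\delta_s}\le0.61\qquad(\text{heavy }Z').
\label{heavy}
\end{equation}

In our model, $g_\ell=e\epsilon$ and the contact limit does not apply. Since
$\eta/F<1$ and $\delta_{\rm tree}<\delta_s$, Eq.~(\ref{sumrule}) becomes an upper
bound on the mass,
\begin{equation}
m_{Z'}\lesssim22~{\rm GeV}\left(\frac{\epsilon}{0.02}\right)
\left(\frac{\delta_s}{0.04}\right)^{1/2}\frac{0.9}{|C_9(0)|}.
\label{mbound}
\end{equation}
This bound does not use assumption (ii).

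\begin{table}[t]
\begin{tabular}{l|cc}
\hline\hline
 & A (narrow) & B (broad)\\
\hline
$n$ & 2 & 3\\
$\Lambda$ [GeV] & $10^{16}$ & $10^8$\\
$Y$ & 0.9 & 1.2\\
$v_\Phi$ [GeV] & 520 & 280\\
$m_{Z'}$ [GeV] & 10.45 & 15\\
$(y_c',\,y_\tau')$ & $(0.7,\,0.66)$ & $(1.2,\,1.0)$\\
$X_\chi$ of a fermion of mass 0.6 GeV & $5/2$ & $3/2$\\
fermions of mass 5 GeV with $X=10$ & none & 10\\
\hline
$K$ & 109.9 & 62.8\\
$g'$ & 0.020 & 0.054\\
$\epsilon$ & 0.0115 & 0.0175\\
$\Gamma/m_{Z'}$ & $7\times10^{-5}$ & 0.069\\
$g_\ell/m_{Z'}$ [TeV$^{-1}$] & 0.34 & 0.36\\
\hline
$C_9(0)$ & $-0.90$ & $-0.91$\\
$C_9(4~{\rm GeV}^2)$ & $-0.93$ & $-0.93$\\
$C_9(17~{\rm GeV}^2)$ & $-1.07$ & $-0.99$\\
$\delta_s$ & 0.037 & 0.037\\
$r$ & 0.63 & 0.72\\
$R_D$ & 0.36 & 0.36\\
\hline\hline
\end{tabular}
\caption{Inputs, derived parameters and observables. Both points have $M_Q=2$
TeV, $M_L=1.4$ TeV, $m_{H'}=300$ GeV and $Y_L=0.5$. We use $e^2=0.095$ and
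$V_{cb}=0.0415$.}
\label{bench}
\end{table}

Table~\ref{bench} shows the two benchmarks. Both reach the central value of
Eq.~(\ref{C9exp}) and exceed the bound (\ref{heavy}) by about $50\%$. A heavy $Z'$
would need $\delta_s\gtrsim0.09$ to do the same. Both terms in Eq.~(\ref{deltas})
are positive, so no cancellation is involved.

The two points have different costs. Point A has charges of order one and a high
cutoff, but its $Z'$ must lie in a narrow mass interval. Point B needs no special
mass, but it needs a large sum of hidden charges, $\sum_iX_i^2\simeq10^3$.

The light $\chi$ raises the missing-energy rates. The SM branching ratios are
$4.9\times10^{-6}$ for $K^+$ and $9.0\times10^{-6}$ for $K^{*0}$~\cite{BFKN}. Using
$f_\chi\le1$ and $q^2\le19.2~{\rm GeV}^2$ in Eq.~(\ref{inv}), we find that the
total $K^{*0}$ rate is at most 1.93 times the SM rate for A, and 1.86 times for B.
Both respect the Belle limit of $1.8\times10^{-5}$~\cite{Belle}.

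For $K^+$, approximating the $q^2$-dependent factor by one gives
${\cal B}\simeq0.8\times10^{-5}$. This is $1.2\sigma$ below the experimental
average, compared with $2\sigma$ in the SM. A larger $X_\chi$ would reproduce the
Belle II central value but would exceed the $K^{*0}$ limit.

The model can be tested in four ways.
\begin{enumerate}
\item At point A, Eq.~(\ref{shape}) raises $\sigma(e^+e^-\to\mu\mu)$ at 10.58 GeV
by $1.1\%$. This is comparable to the luminosity precision of the $B$ factories.
We know of no dedicated analysis, and one based on existing data might decide this
case.
\item Point B predicts a dip followed by a peak, each of $0.4\%$, in the
Drell--Yan spectrum. The two are about 1 GeV apart.
\item $|C_9|$ grows by $6$--$14\%$ between $q^2=4$ and $17~{\rm GeV}^2$, equally
for all hadronic final states.
\item The quark mediator cannot be much heavier than the present limit, since
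Eq.~(\ref{main}) implies $M_Q<vY_{\max}\sqrt{2K/(3|C_9(0)|)}$. For a single
generation and $\Lambda$ at the Planck scale, $K\simeq64$ and
$Y_{\max}\simeq1.04$. Then $C_9(0)=-0.9$ requires $M_Q\lesssim1.8$ TeV.
\end{enumerate}

\section{Conclusion}

We have shown that the hidden $U(1)_H$ model, with the charges required by its
$R_D$ couplings, accounts for the present $b\to s\ell\ell$ anomaly. The mediators
generate both the $\bar sbZ'$ vertex and, through their running, a photon-like
coupling to the leptons. With top alignment and no kinetic mixing at a high scale,
$C_9$ is negative, real and lepton universal, and $C_{10}$ is negligible.

For a $Z'$ of 10--20 GeV, the measured shift is reached while $\Delta M_s$ changes
by less than $4\%$. This is beyond the range of a heavy $Z'$ with the same chiral
structure. The $Z'$ must either lie just above the $\Upsilon(3S)$ region of
10.2--10.6 GeV left open by the dimuon searches and be broad, or lie inside that
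region.

The model also reproduces $R_D$ and eases the tension in
$B^+\to K^+\nu\bar\nu$. It does not explain $R_{D^*}$. A global fit, a full recast
of the dimuon data and the cosmology of the hidden sector are left for future
work.

\end{document}
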